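\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\KKo}{\mathcal K^n_{(o)}}
\newcommand{\LL}{\mathcal L}
\newcommand{\inte}{{\rm int}\,}

\begin{document}

\title{\bf Convex bodies homothetic to one of their Santal\'o regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized homothety conjecture of Werner and Ye asks whether a convex body $K\subset\R^n$ that is homothetic to one of its Santal\'o regions must be an ellipsoid. This was known for regions closer to the boundary than a threshold depending on $K$. For arbitrary bodies, we prove it when the ratio of homothety is close to $0$ or to $1$, or when $K$ is close to an ellipsoid, with a threshold that depends only on $n$. For every ratio, we prove it for centrally symmetric planar bodies and, if $n\geq3$, for bodies with $n$ independent hyperplanes of symmetry. In particular, it holds for all unconditional bodies. In these classes we also determine the fixed points of the $L_p$ centroid body operator for $p\geq 2$. For general bodies and intermediate ratios the conjecture remains open.
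\end{abstract}

\section{Introduction}

Throughout, $n\geq2$, and $\KKo$ is the family of convex bodies in $\R^n$ whose interior contains the origin $o$. We write $h_K$, $\rho_K$, $K^*$ and $V(K)$ for the support function, radial function, polar and volume of $K$. The unit ball $B^n$ has volume $\kappa_n$, and $\sigma$ is the uniform probability measure on $\Sn$. The density of the surface area measure $S_K$ with respect to $\mathcal H^{n-1}$, when it exists, is $f_K$. Euclidean derivatives are denoted by $D$, and spherical ones by $\nabla$ and $\Delta$. The Banach--Mazur distance of $K$ from $B^n$ is $d_{BM}(K)\geq1$. We refer to Schneider \cite{Sch14} for standard facts on convex bodies.

For a convex body $K$ and $a\in\inte K$, let
\begin{equation}\label{F}
F_K(a)=\frac{V((K-a)^*)}{\kappa_n}=\int_{\Sn}\big(h_K(v)-\langle a,v\rangle\big)^{-n}\,d\sigma(v).
\end{equation}
This function is strictly convex, tends to infinity at $\partial K$, and is minimal at the Santal\'o point of $K$. Its sublevel sets
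$$
S(K,t)=\{a\in\inte K:\ F_K(a)\leq t\}
$$
are, up to the parametrization, the \emph{Santal\'o regions} of Meyer, Werner \cite{MW98}. The construction commutes with affine maps, and $F_{B^n}(a)=(1-\|a\|^2)^{-(n+1)/2}$. Hence the Santal\'o regions of an ellipsoid are concentric homothetic ellipsoids.

The homothety conjecture of Sch\"utt, Werner \cite{SW94} asks whether the analogous property of a single floating body characterizes ellipsoids. For cap volumes below a threshold depending on the body, this was proved by Stancu \cite{Sta09} and Werner, Ye \cite{WY11}. Alfonseca, Nazarov, Ryabogin, Stancu, Yaskin \cite{ANRSY} found non-symmetric planar counterexamples. Recently, Stancu \cite{Sta26} proved the conjecture for centrally symmetric planar bodies and for centrally symmetric bodies of revolution. The following question is one of the cases listed in the generalized homothety conjecture of \cite{WY11}.

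\begin{problem}[Werner, Ye \cite{WY11}]\label{prob}
Let $K\subset\R^n$ be a convex body such that
\begin{equation}\label{hom}
S(K,t)=\lambda K+z\qquad\text{for some $t>0$, $\lambda>0$ and $z\in\R^n$.}
\end{equation}
Is $K$ an ellipsoid?
\end{problem}

The only earlier result on Problem~\ref{prob} known to us is the following one.

\begin{theorem}[Werner, Ye \cite{WY11}]\label{thmWY}
For each convex body $K$ of class $C^2_+$ there is a number $t(K)$ such that if \eqref{hom} holds with $t>t(K)$, then $K$ is an ellipsoid.
\end{theorem}

Since $t(K)$ depends on $K$, this does not answer the question for any given ratio $\lambda$. Our first result answers it for all ratios near either end of the admissible interval $(0,1)$.

\begin{theorem}\label{thm1}
For $n\geq2$ there is an $\varepsilon>0$, depending only on $n$, with the following property. If a convex body $K\subset\R^n$ satisfies \eqref{hom} and
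$$
\lambda>1-\varepsilon,\qquad\text{or}\qquad\lambda<\varepsilon,\qquad\text{or}\qquad d_{BM}(K)<1+\varepsilon,
$$
then $K$ is an ellipsoid.
\end{theorem}

\begin{remark}
It follows that one can take $t(K)=C(n)/V(K)$ in Theorem~\ref{thmWY}. Indeed, $tV(K)$ is affine invariant, so we may assume that $B^n\subset K\subset nB^n$. Then $F_K\leq\delta^{-n}$ on $(1-\delta)K$, and hence $tV(K)\geq\kappa_n(n/\delta)^n$ forces $\lambda\geq1-\delta$.
\end{remark}

Our second result has no restriction on the ratio. A hyperplane of symmetry of $K$ is the fixed hyperplane of an affine reflection that preserves $K$. We call $n$ hyperplanes independent if they meet in exactly one point.

\begin{theorem}\label{thm2}
The answer to Problem~\ref{prob} is positive, for every $t$ and $\lambda$, in each of the following cases:
\begin{description}
\item{(i)} $n=2$ and $K$ is centrally symmetric;
\item{(ii)} $n\geq3$ and $K$ has $n$ independent hyperplanes of symmetry.
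\end{description}
\end{theorem}

This covers all unconditional bodies and, for $n\geq3$, all bodies with the symmetries of a regular simplex. The proof also applies to the $L_p$ centroid body $\Gamma_pK$, whose support function is a constant multiple of $x\mapsto(\int_K|\langle x,y\rangle|^p\,dy)^{1/p}$. Local results on fixed points of centroid body operators are due to Reuter \cite{Reu23}.

\begin{theorem}\label{thm3}
Let $p\geq2$, and let $K\in\KKo$ be a dilate of $\Gamma_pK$. If $n=2$, or if $K$ has $n$ independent hyperplanes of symmetry, then $K$ is an ellipsoid.
\end{theorem}

We do not solve Problem~\ref{prob} completely. The case left open is that of ratios in $[\varepsilon,1-\varepsilon]$ and bodies that are far from ellipsoids and lack the symmetries in Theorem~\ref{thm2}.

Theorems~\ref{thm2} and~\ref{thm3} rest on the fact that a half-turn symmetry of a solution forces a full circle of symmetries. We prove this by an affine version of Alexandrov's method of moving planes. The closest earlier argument is that of Stancu \cite{Sta26} for floating bodies of revolution, where two shears are compared by means of a positive kernel. We borrow from it the use of positivity on functions that are odd in two variables.

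For Theorem~\ref{thm1}, we put a sequence of counterexamples in John's position, rule out a degenerate limit, identify the limit, and finish with local uniqueness. This scheme was used for the $L_p$ Minkowski problem by Chen, Feng, Liu \cite{CFL22} and B\"or\"oczky, Saroglou \cite{BoS24}. As in Fish, Nazarov, Ryabogin, Zvavitch \cite{FNRZ11}, harmonics of degree two are removed by a linear map. The main difficulty is that the integral equation \eqref{hom} turns into a Monge--Amp\`ere equation as $\lambda\to1$, and local uniqueness has to be uniform in this limit. Here we use relaxed limits in the manner of Barles, Souganidis \cite{BS91}, and contact sets in the manner of Savin \cite{Sav07}.

Section~\ref{secSym} contains a reduction used throughout, followed by the proofs of Theorems~\ref{thm2} and~\ref{thm3}. Limits of solutions are identified in Section~\ref{secLimit}, and Theorem~\ref{thm1} is proved in Section~\ref{secLocal}.

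\section{Half-turn symmetries and the proofs of Theorems~\ref{thm2} and~\ref{thm3}}\label{secSym}

The derivative of $r\mapsto\frac1n\big(\frac r{1-rs}\big)^n$ is $r^{n-1}(1-rs)^{-n-1}$. Integration in polar coordinates therefore gives
\begin{equation}\label{Fshift}
F_K(a+z)=\frac1{\kappa_n}\int_{(K-a)^*}\big(1-\langle z,y\rangle\big)^{-n-1}\,dy\qquad\text{for }a,\,a+z\in\inte K.
\end{equation}
In particular, $F_K$ is smooth, and
\begin{equation}\label{Fder}
DF_K(a)=\frac{n+1}{\kappa_n}\int_{(K-a)^*}y\,dy,\qquad
D^2F_K(a)=\frac{(n+1)(n+2)}{\kappa_n}\int_{(K-a)^*}y\otimes y\,dy.
\end{equation}

For $\lambda\in(0,1)$, we say that $K\in\KKo$ is a \emph{$\lambda$-solution} if $F_K$ is constant on $\lambda\,\partial K$. Linear images of $\lambda$-solutions are $\lambda$-solutions, and so are all ellipsoids centered at $o$. Since $D^2F_K$ is positive definite, a $\lambda$-solution has smooth boundary with positive curvature.

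\begin{lemma}\label{reduction}
If $K$ satisfies \eqref{hom}, then $\lambda<1$, and a translate of $K$ is a $\lambda$-solution all of whose affine symmetries are linear.
\end{lemma}
\begin{proof}
The map $x\mapsto\lambda x+z$ sends $K$ into $\inte K$. Hence $\lambda<1$, and the fixed point of the map lies in $\inte K$. We move this point to $o$, so that $S(K,t)=\lambda K$. An affine symmetry $g$ of $K$ preserves $S(K,t)$, while $g(\lambda K)=\lambda K+(1-\lambda)g(o)$. Thus $g(o)=o$.
\end{proof}

We treat Santal\'o regions and centroid bodies together. Let $I$ be an open interval containing $0$, and let $\Phi\in C^2(I)$ satisfy $\Phi''>0$ on $I\setminus\{0\}$. For $K\in\KKo$, set
$$
\Omega=\{x\in\R^n:\langle x,y\rangle\in I\text{ for all }y\in K^*\},\qquad
\Psi(x)=\int_{K^*}\Phi(\langle x,y\rangle)\,dy\quad(x\in\Omega).
$$
The set $\Omega$ is open and convex, $\Psi$ is $C^2$, and $D^2\Psi(x)$ is positive definite for $x\neq o$. We consider the condition
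\begin{equation}\label{PhiSol}
\text{there is a $\lambda>0$ such that $M=\lambda K\subset\Omega$ and $\Psi$ is constant on $\partial M$.}
\end{equation}
It is preserved when $K$ is replaced by a linear image. For a two-dimensional subspace $E$, the half-turn $H_E$ is the map that equals $-{\rm Id}$ on $E$ and ${\rm Id}$ on $E^\perp$.

\begin{proposition}\label{halfturn}
Let $K\in\KKo$ satisfy \eqref{PhiSol}, and assume that all linear symmetries of $K$ are orthogonal. If $H_EK=K$, then $K$ is invariant under all rotations that fix $E^\perp$ pointwise.
\end{proposition}
\begin{proof}
Let $e_1,\dots,e_n$ be any orthonormal basis with $e_1,e_2\in E$, and let $R$ be the orthogonal reflection in $e_1^\perp$. It suffices to prove that $RK=K$. The assumption that the symmetries are orthogonal is used only in the last sentence of the proof.

We write $x=(x_1,z)$, where $z=(x_2,\dots,x_n)$, and put $\bar z=(-x_2,x_3,\dots,x_n)$. Let $N$ be the projection of $M$ to $e_1^\perp$, and let
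$$
M=\{(x_1,z):z\in N,\ g_-(z)\leq x_1\leq g_+(z)\},\qquad m=\tfrac12(g_++g_-).
$$
As $\Psi$ is strictly convex, so is $M$, and hence $g_\pm$ are continuous on $N$. The half-turn symmetry says that $g_+(\bar z)=-g_-(z)$. In particular, $m(z)=0$ if $x_2=0$.

The function $\omega={\bf 1}_{RK^*}-{\bf 1}_{K^*}$ is odd in $y_1$ and invariant under $H_E$, so it is also odd in $y_2$. Summing over the signs of $y_1$ and $y_2$, we obtain for $x\in\Omega\cap R\Omega$ that
\begin{equation}\label{G}
\Psi(Rx)-\Psi(x)=\int\Phi(\langle x,y\rangle)\,\omega(y)\,dy=x_1x_2\,G(x),
\end{equation}
where $G$ is the continuous function
$$
G(x)=\int_{\{y_1,y_2>0\}}\omega(y)\,y_1y_2\int_{[-1,1]^2}\Phi''\Big(rx_1y_1+sx_2y_2+\sum_{i\geq3}x_iy_i\Big)\,dr\,ds\,dy.
$$

Choose $\delta>0$ with $M+2\delta B^n\subset\Omega$, and let $N_0$ be the compact set $\{z\in N:|m(z)|\leq\delta\}$. For $z\in N_0$, the points $(-g_\pm(z),z)=(g_\mp(z)-2m(z),z)$ lie in $\Omega$. Let $q_\pm(z)$ be the second divided difference of $\Psi(\cdot,z)$ at the nodes $g_+(z),g_-(z),-g_\pm(z)$. By the Hermite--Genocchi formula, $2q_\pm(z)$ is the average of $\partial_1^2\Psi(\cdot,z)$ over the convex combinations of these nodes. Thus $q_\pm$ are continuous and positive on $N_0$.

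Let $z\in N_0\cap{\rm relint}\,N$. Then $\Psi(\cdot,z)$ takes the same value at the distinct points $g_+$ and $g_-$, and Newton's interpolation formula gives
$$
\Psi(-g_\pm,z)-\Psi(g_\pm,z)=(g_\pm+g_+)(g_\pm+g_-)\,q_\pm=4g_\pm\,m\,q_\pm.
$$
At least one of $g_\pm(z)$ is non-zero. Comparing with \eqref{G}, we find that
\begin{equation}\label{mid}
m(z)=x_2\cdot\frac{G(g_\pm(z),z)}{4q_\pm(z)}\qquad\text{for at least one choice of the sign.}
\end{equation}
On $N\setminus N_0$, the coordinate $x_2$ is bounded away from zero. Together with \eqref{mid}, this shows that
$$
s_0=\inf\{m(z)/x_2:\ z\in{\rm relint}\,N,\ x_2>0\}
$$
is finite.

The shear $A:x\mapsto x-s_0x_2e_1$ commutes with $H_E$. We replace $K$ by $AK$ and define all the objects above anew. Now $s_0=0$, and so $m(z)\geq0$ whenever $x_2\geq0$. We claim that
\begin{equation}\label{order}
h_M(Ry)\leq h_M(y)\qquad\text{if }y=(y_1,y')\text{ and }y_1,y_2\geq0.
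\end{equation}
Indeed, $h_M(Ry)=-g_-(z)y_1+\langle z,y'\rangle$ for some $z\in N$. If $x_2\geq0$, we use $-g_-(z)\leq g_+(z)$. If $x_2<0$, we use $-g_-(z)=g_+(\bar z)$ and $\langle z,y'\rangle\leq\langle\bar z,y'\rangle$. In both cases \eqref{order} follows.

By \eqref{order}, $\omega\geq0$ on $\{y_1,y_2>0\}$. Suppose that $RK\neq K$. Then $\omega>0$ on a subset of positive measure of this region, and hence $G(x)>0$ for $x\neq o$. By \eqref{mid} and compactness, $m/x_2$ is bounded below by a positive constant on $N_0\cap{\rm relint}\,N\cap\{x_2>0\}$. The same holds on $(N\setminus N_0)\cap\{x_2>0\}$, where $m>\delta$. This contradicts $s_0=0$.

We conclude that the original body is invariant under $A^{-1}RA$. This reflection reverses $e_1$ and is orthogonal by assumption, so it equals $R$.
\end{proof}

\begin{proposition}\label{mirrors}
Let $K\in\KKo$ satisfy \eqref{PhiSol}. Assume that $n=2$ and $K=-K$, or that $n\geq3$ and $K$ is invariant under $n$ linear reflections with independent fixed hyperplanes. Then $K$ is an ellipsoid.
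\end{proposition}
\begin{proof}
The group of linear symmetries of $K$ is compact, so after a linear map it is contained in $O(n)$. If $n=2$, Proposition~\ref{halfturn} shows that $K$ is a disc.

Let $n\geq3$, and let $\mathfrak g\subset\mathfrak{so}(n)=\Lambda^2\R^n$ be the Lie algebra of the symmetry group. It suffices to show that $\mathfrak g=\mathfrak{so}(n)$. If two hyperplanes of symmetry have orthogonal normals $\alpha$ and $\beta$, then the product of the two reflections is a half-turn, and Proposition~\ref{halfturn} gives $\alpha\wedge\beta\in\mathfrak g$.

The normals of the $n$ given hyperplanes form a basis. Suppose that it splits into two non-empty mutually orthogonal parts, spanning $U$ and $U^\perp$. Then $\mathfrak g$ contains $U\wedge U^\perp$, which generates $\mathfrak{so}(n)$.

Otherwise, the group $W$ generated by the $n$ reflections is irreducible on $\R^n$. A theorem of Steinberg (see \cite[Ch.~V, \S2, Exercise~3]{Bou}) says that an irreducible group generated by the orthogonal reflections along a basis is also irreducible on every exterior power. Since $\mathfrak g$ is $W$-invariant, we only need $\mathfrak g\neq0$. This is clear if $W$ is infinite. If $W$ is finite, then its Coxeter graph is a tree with $n\geq3$ vertices, so two of its simple roots are orthogonal, and again $\mathfrak g\neq0$.
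\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{reduction} and \eqref{Fshift}, we may assume that all symmetries of $K$ are linear and that $K$ satisfies \eqref{PhiSol} with $\Phi(s)=(1-s)^{-n-1}$ and $I=(-\infty,1)$. Now Proposition~\ref{mirrors} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Here $K=-K$, so the affine symmetries of $K$ are linear, and their transposes preserve $K^*$. The function $x\mapsto\int_K|\langle x,y\rangle|^p\,dy$ is a multiple of $h_K^p$, and hence it is constant on $\partial K^*$. Thus Proposition~\ref{mirrors} applies to $K^*$, with $\Phi(s)=|s|^p$ and $I=\R$.
\end{proof}

\section{Limits of solutions}\label{secLimit}

The first step towards Theorem~\ref{thm1} is the following statement.

\begin{proposition}\label{limit}
Let $K_j$ be a $\lambda_j$-solution for $j=1,2,\dots$, and assume that $\lambda_j\to1$, or $\lambda_j\to0$, or $d_{BM}(K_j)\to1$. Then, along a subsequence, suitable linear images of $K_j$ converge to $B^n$.
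\end{proposition}

Let $K$ be a $\lambda$-solution. The number
$$
\tau=(1-\lambda^2)^{\frac{n+1}2}F_K(\lambda x),\qquad x\in\partial K,
$$
does not depend on $x$. For $u\in\Sn$, let $x=Dh_K(u)$ be the boundary point with normal $u$. Let $T_u$ be the linear map that multiplies $u$ by $1-\lambda^2$ and the vectors of $u^\perp$ by $\sqrt{1-\lambda^2}$. We put
$$
Q_u=T_u\big((K-\lambda x)^*\big),\qquad\text{so that}\qquad V(Q_u)=\tau\kappa_n.
$$
For $K=B^n$ we have $(K-\lambda x)^*=\{y:\|y\|-\lambda\langle y,u\rangle\leq1\}$, which gives $Q_u=B^n+\lambda u$.

The level set $\lambda\,\partial K$ of $F_K$ has second fundamental form $D^2F_K/\langle DF_K,u\rangle$ at $\lambda x$. By \eqref{Fder}, the second fundamental form of $\partial K$ at $x$ is therefore
\begin{equation}\label{II}
{\rm II}(w,w)=\lambda(n+2)\,\frac{\int_{Q_u}\langle y,w\rangle^2\,dy}{\int_{Q_u}\langle y,u\rangle\,dy},\qquad w\in u^\perp.
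\end{equation}
The notation $a\approx b$ means that $a/b$ lies between two positive constants depending only on $n$.

\begin{lemma}\label{pinch}
If $K$ is a $\lambda$-solution and $\lambda\geq1-\frac1{4n}$, then $\tau^2h_K^{n+1}f_K\approx1$ on $\Sn$.
\end{lemma}
\begin{proof}
A linear map $A$ multiplies $\tau$ by $|\det A|^{-1}$, and multiplies the value of $h_K^{n+1}f_K$ at corresponding normals by $(\det A)^2$. Hence we may assume that $x=u$.

The body $K-\lambda u$ contains $-\lambda u$ and $(1-\lambda)u$, and has outer normal $u$ at the latter point. It follows that $Q=Q_u$ contains $o$ and $(1+\lambda)u$, and that
$$
-\frac{1-\lambda^2}{\lambda}\leq\langle y,u\rangle\leq1+\lambda\qquad\text{for }y\in Q.
$$
The distance of the centroid of a convex body from a supporting hyperplane is at least $\frac1{n+1}$ times the corresponding width. Thus
$$
2\geq\frac1{V(Q)}\int_Q\langle y,u\rangle\,dy\geq\frac{1+\lambda}{n+1}\Big(1-\frac{n(1-\lambda)}\lambda\Big)\geq\frac1{2(n+1)}.
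$$
Since $o\in Q$, John's theorem gives $V(Q)^{-1}\int_Q\langle y,w\rangle^2\,dy\approx h_{Q-Q}(w)^2$. Hence ${\rm II}(w,w)\approx h_{Q-Q}(w)^2$ by \eqref{II}, and $\sqrt{\det{\rm II}}$ is comparable to the $(n-1)$-volume of the projection of $Q-Q$ to $u^\perp$. As $Q-Q$ contains $\pm u$ and lies in the slab $|\langle y,u\rangle|\leq3$, that volume is comparable to $V(Q-Q)\approx V(Q)\approx\tau$. Finally, $f_K(u)=1/\det{\rm II}$.
\end{proof}

We also need the following characterization (see Petty \cite{Pet85} and Schneider \cite[Section~10.5]{Sch14}):
\begin{equation}\label{Petty}
\text{if $K\in\KKo$ and $dS_K=c\,h_K^{-n-1}d\mathcal H^{n-1}$ for some $c>0$, then $K$ is an ellipsoid centered at $o$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{limit}]
By John's theorem, after linear maps we may assume that $K_j$ contains a translate of $B^n$ and lies in $2nB^n$. Passing to a subsequence, let $K_j\to K$ and $\lambda_j\to\lambda$. Here $K$ is a convex body containing $o$, possibly on its boundary. It suffices to prove that $K$ is an ellipsoid centered at $o$. We write $h_j=h_{K_j}$, $F_j=F_{K_j}$ and $h=h_K$.

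\medskip
\noindent{\bf Case 1.} $\lambda=0$.

The Santal\'o point $s_j$ of $K_j$ lies in $\lambda_jK_j$. Hence $o$ is the Santal\'o point of $K$, and in particular $o\in\inte K$. We may assume that $s_j/\lambda_j\to p$. Since $F_j\to F_K$ in $C^2$ near $o$,
$$
\lambda_j^{-2}\big(F_j(\lambda_jx)-F_j(s_j)\big)\longrightarrow\tfrac12D^2F_K(o)(x-p,x-p)
$$
locally uniformly in $x$. The right side is thus constant on $\partial K$. So $K$ is an ellipsoid, and its center is its Santal\'o point $o$.

\medskip
\noindent{\bf Case 2.} $0<\lambda<1$.

In this case $d_{BM}(K_j)\to1$, so $K$ is an ellipsoid, with center $p$, say. For $x\in\partial K\setminus\{o\}$ we have $\lambda x\in\inte K$, and $F_K(\lambda x)$ does not depend on $x$. The level sets of $F_K$ are ellipsoids centered at $p$. Hence $\lambda p=p$, that is, $p=o$.

\medskip
\noindent{\bf Case 3.} $\lambda=1$.

We first show that $o\in\inte K$. The surface areas of the $K_j$ are bounded. Splitting the sphere according to whether $h_j\leq\delta$, we obtain from Lemma~\ref{pinch} that
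$$
n\kappa_n\leq nV(K_j)=\int_{\Sn}h_jf_{K_j}\,d\mathcal H^{n-1}\leq C\delta+C\tau_j^{-2}\delta^{-n}\qquad\text{for every }\delta>0.
$$
A small fixed $\delta$ shows that $\tau_j$ is bounded. Lemma~\ref{pinch} also gives $V(K_j^*)\approx\tau_j^2V(K_j)\approx\tau_j^2$. Since $K_j^*\supset\frac1{2n}B^n$, the bodies $K_j^*$ are uniformly bounded and $\tau_j$ is bounded away from zero. Therefore $o\in\inte K$, and we may assume that $\tau_j\to\tau\in(0,\infty)$.

By Lemma~\ref{pinch} and weak convergence, $S_K$ has a density $f_K$ lying between two positive constants. At almost every $u\in\Sn$, the function $h$ has a second order Taylor expansion whose Hessian $A$ on $u^\perp$ satisfies $\det A=f_K(u)>0$ (see Hug \cite{Hug96}). We fix such a $u$ and put $x=Dh(u)$.

Let $0<|\theta|<1$, and let $q(z)=\frac{1+\theta}2\langle Az,z\rangle$ for $z\in u^\perp$. On a small closed ball $U\subset u^\perp$ centered at $o$, the function
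$$
z\mapsto h(u+z)-\langle x,u+z\rangle-q(z)
$$
has a strict maximum at $o$ if $\theta>0$, and a strict minimum if $\theta<0$. With $h_j$ in place of $h$, the extremum over $U$ is attained at points $z_j\to o$. Let $x_j=Dh_j(u+z_j)\in\partial K_j$ and $b_j=h_j-\langle x_j,\cdot\rangle\geq0$. Then $x_j\to x$, and for large $j$ and $z\in U$,
\begin{equation}\label{touch}
b_j(u+z)\leq q(z-z_j)\quad\text{if }\theta>0,\qquad b_j(u+z)\geq q(z-z_j)\quad\text{if }\theta<0.
\end{equation}

The limit $h-\langle x,\cdot\rangle$ of $b_j$ vanishes exactly on the normal cone of $K$ at $x$. This cone is the ray of $u$, because $A$ is positive definite. Hence the directions outside the cone over $u+U$ make a bounded contribution to the integral \eqref{F} for $F_j(\lambda_jx_j)$. With $\varepsilon_j=1-\lambda_j$, central projection gives
$$
F_j(\lambda_jx_j)=\frac1{n\kappa_n}\int_U\big(\varepsilon_jh_j(u+z)+\lambda_jb_j(u+z)\big)^{-n}\,dz+O(1).
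$$
On the other hand, the substitution $z=z_j+\sqrt{\varepsilon_j}\,\zeta$ and dominated convergence show that
$$
\varepsilon_j^{\frac{n+1}2}\int_U\big(\varepsilon_jh_j(u+z)+\lambda_jq(z-z_j)\big)^{-n}dz\to\int_{u^\perp}\big(h(u)+q(\zeta)\big)^{-n}d\zeta
=\frac{c_n}{\sqrt{(1+\theta)^{n-1}h(u)^{n+1}\det A}}.
$$
We apply \eqref{touch} and let $\theta\to0$ from both sides. It follows that $\tau^2h(u)^{n+1}f_K(u)$ equals a constant depending only on $n$. Now \eqref{Petty} completes the proof.
\end{proof}

\section{Uniform local uniqueness and the proof of Theorem~\ref{thm1}}\label{secLocal}

Theorem~\ref{thm1} will follow from Proposition~\ref{limit} and the next result.

\begin{proposition}\label{linear}
Let $K_j$ be a $\lambda_j$-solution with $h_{K_j}=1+\eta_j\varphi_j$ on $\Sn$, where $|\varphi_j|\leq1$ and $0<\eta_j\to0$. Then a subsequence of $\{\varphi_j\}$ converges uniformly to the restriction of a quadratic form.
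\end{proposition}

We begin by writing the equation in terms of $\varphi$. Functions on $\Sn$ are extended to be $1$-homogeneous, so that $D\chi(u)=\chi(u)u+\nabla\chi(u)$. For $\lambda\in(0,1)$, $u,v\in\Sn$ and $\chi\in C^2(\Sn)$, let
$$
d\mu_u(v)=\frac{(1-\lambda^2)^{\frac{n+1}2}}{(1-\lambda\langle u,v\rangle)^n}\,d\sigma(v),\qquad
R_\chi(u,v)=\frac{\chi(v)-\lambda\langle D\chi(u),v\rangle}{1-\lambda\langle u,v\rangle}.
$$
By the formula for $F_{B^n}$, $\mu_u$ is a probability measure. The numerator of $R_\chi$ equals $(1-\lambda)\chi(v)+\lambda(\chi(v)-\langle D\chi(u),v\rangle)$, and the denominator equals $(1-\lambda)+\lambda(1-\langle u,v\rangle)$. Taylor's formula thus gives
\begin{equation}\label{Rbound}
|R_\chi|\leq C\|\chi\|_{C^2}.
\end{equation}
Here and below, $C$ and $c$ denote positive constants depending only on $n$. If $h_K=1+\eta\varphi$ and $x=Dh_K(u)$, then
\begin{equation}\label{factor}
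h_K(v)-\lambda\langle x,v\rangle=(1-\lambda\langle u,v\rangle)\big(1+\eta R_\varphi(u,v)\big).
\end{equation}
Consequently, a $\lambda$-solution satisfies
\begin{equation}\label{eq}
\int_{\Sn}\big(1+\eta R_\varphi(u,v)\big)^{-n}\,d\mu_u(v)=\tau\qquad\text{for all }u\in\Sn.
\end{equation}
The term containing $\nabla\chi(u)$ integrates to zero by rotational symmetry, so
\begin{equation}\label{L}
2n\int R_\chi(u,v)\,d\mu_u(v)=\LL_\lambda\chi(u)+2n\chi(u),\quad\text{where}\quad
\LL_\lambda\chi(u)=2n\int\frac{\chi(v)-\chi(u)}{1-\lambda\langle u,v\rangle}\,d\mu_u(v).
\end{equation}

Let $m_k(\lambda)$ be the eigenvalue of the operator $\chi\mapsto\int\chi(v)(1-\lambda\langle\cdot,v\rangle)^{-n-1}d\sigma(v)$ on spherical harmonics of degree $k$. The corresponding eigenvalue of $-\LL_\lambda$ is
$$
\ell_k(\lambda)=2n(1-\lambda^2)^{\frac{n+1}2}\big(m_0(\lambda)-m_k(\lambda)\big).
$$

\begin{lemma}\label{spectrum}
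For $\lambda\in(0,1)$, the sequence $m_k(\lambda)$ is strictly decreasing, and $\ell_2(\lambda)=2n$. If $\chi\in C^\infty(\Sn)$, then $\LL_\lambda\chi\to\Delta\chi$ uniformly as $\lambda\to1$. In particular, $\ell_k(\lambda)\to k(k+n-2)$.
\end{lemma}
\begin{proof}
We have $(1-\lambda s)^{-n-1}=\frac1{n!}\int_0^\infty r^ne^{-r}e^{\lambda rs}\,dr$. By the Funk--Hecke formula, the kernel $e^{z\langle u,v\rangle}$ has eigenvalues $\Gamma(\frac n2)(\frac z2)^{1-\frac n2}I_{k+\frac n2-1}(z)$. The modified Bessel functions satisfy $I_\nu(z)>I_{\nu+1}(z)$ for $\nu\geq0$ and $z>0$, which proves the first assertion.

Let $\chi$ be a harmonic of degree two. For small $\eta$, the function $\sqrt{1+2\eta\chi}$ is the support function of a centered ellipsoid, and this ellipsoid satisfies \eqref{eq}. Differentiation at $\eta=0$ shows that $\LL_\lambda\chi+2n\chi$ is constant. Hence $\ell_2(\lambda)=2n$.

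For smooth $\chi$, the mean of $\chi$ over $\{v:\langle u,v\rangle=s\}$ is $\chi(u)+\frac{1-s}{n-1}\Delta\chi(u)+O((1-s)^2)$. Moreover, $\frac{1-s}{1-\lambda s}\leq\frac1\lambda$, and $\mu_u$ concentrates at $u$ as $\lambda\to1$. Thus $\LL_\lambda\chi=c_\lambda\Delta\chi+o(1)$ uniformly, with $c_\lambda$ independent of $\chi$. Harmonics of degree two show that $c_\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
We pass to subsequences without further mention, and assume that $\lambda_j\to\lambda$.

\medskip
\noindent{\bf Case 1.} $\lambda<1$.

Let $\varphi$ be the weak$^*$ limit of $\varphi_j$ in $L^\infty(\Sn)$. By \eqref{F}, for large $j$ the derivatives of each order of $G_j=(F_{K_j}-F_{B^n})/\eta_j$ are uniformly bounded on $\frac{1+\lambda}2B^n$, and $G_j$ converges there in $C^2$ to
$$
G(a)=-n\int_{\Sn}\varphi(v)(1-\langle a,v\rangle)^{-n-1}\,d\sigma(v).
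$$
Write $\rho_j=\rho_{K_j}=1+\eta_j\psi_j$, so that $|\psi_j|\leq1$. The function $F_{B^n}+\eta_jG_j$ takes the same value at all the points $\lambda_j\rho_j(u)u$. Applying the mean value theorem to $F_{B^n}$ along rays, we find constants $c_j$ such that, uniformly in $u\in\Sn$,
\begin{equation}\label{psi}
(\beta+o(1))\,\psi_j(u)=c_j-\frac{G_j(\lambda_j\rho_j(u)u)-G_j(o)}{\lambda_j^2},\qquad\beta=(n+1)(1-\lambda^2)^{-\frac{n+3}2}.
\end{equation}
For each $u$ there is a $v\in\Sn$ with $h_{K_j}(u)=\rho_j(v)\langle u,v\rangle$. It satisfies $\psi_j(u)\leq\varphi_j(u)\leq\psi_j(v)$ and $\|u-v\|=O(\sqrt{\eta_j})$. So if $\psi_j$ converges uniformly, then $\varphi_j$ converges uniformly to the same limit, which is $\varphi$.

If $\lambda>0$, then $c_j$ is bounded, and \eqref{psi} gives uniform convergence. In the limit,
$$
\beta\lambda^2\varphi(u)-n\int_{\Sn}\varphi(v)(1-\lambda\langle u,v\rangle)^{-n-1}\,d\sigma(v)\quad\text{is constant.}
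$$
The same computation applies to the ellipsoids in the proof of Lemma~\ref{spectrum}, and shows that $\beta\lambda^2=nm_2(\lambda)$. As the $m_k(\lambda)$ are distinct, $\varphi$ contains only harmonics of degrees $0$ and $2$.

If $\lambda=0$, put $\xi_j=DG_j(o)/\lambda_j$. The right side of \eqref{psi} equals
$$
c_j-\rho_j(u)\langle\xi_j,u\rangle-\tfrac12D^2G(o)(u,u)+o(1),
$$
while the left side is bounded. Taking first $u\perp\xi_j$ and then $u$ parallel to $\xi_j$, we see that $c_j$ and $\xi_j$ are bounded. Thus $\psi_j$ converges uniformly to a polynomial of degree at most two. Its linear part vanishes, since $-n(n+1)\int\varphi(v)v\,d\sigma(v)=DG(o)=\lim\lambda_j\xi_j=o$.

\medskip
\noindent{\bf Case 2.} $\lambda=1$.

Write $\tau_j=1-\frac12\eta_j\gamma_j$. Let $\chi\in C^\infty(\Sn)$, and suppose that $\varphi_j-\chi$ attains its maximum at $u$. Then $\tilde\chi=\chi+\varphi_j(u)-\chi(u)$ satisfies $\varphi_j\leq\tilde\chi$ and $D\varphi_j(u)=D\tilde\chi(u)$. Hence
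\begin{equation}\label{Rcomp}
R_{\varphi_j}(u,\cdot)\leq R_{\tilde\chi}(u,\cdot).
\end{equation}
We insert this in \eqref{eq} and expand in $\eta_j$, using \eqref{Rbound} and \eqref{L}. The result is
\begin{equation}\label{visc}
\LL_{\lambda_j}\chi(u)+2n\varphi_j(u)\geq\gamma_j+O(\eta_j),
\end{equation}
where the implied constant depends only on $n$ and $\chi$. At a minimum point, \eqref{Rcomp} and \eqref{visc} hold with the inequalities reversed. The choice $\chi=0$ shows that $\gamma_j$ is bounded, so we may assume that $\gamma_j\to\gamma$ and $|\gamma_j|\leq C$.

\medskip
{\bf Claim 1.} A subsequence of $\{\varphi_j\}$ converges almost everywhere to some function $\varphi$.

Since $(1+s)^{-n}\geq1-ns$ for $s>-1$, \eqref{eq} and \eqref{L} give $\LL_{\lambda_j}\varphi_j+2n\varphi_j\geq\gamma_j$. Thus $-\LL_{\lambda_j}\varphi_j\leq C$. Denoting by $\varphi_{j,k}$ the component of $\varphi_j$ of degree $k$, we get
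$$
\sum_{k\geq1}\ell_k(\lambda_j)\|\varphi_{j,k}\|_{L^2}^2=\int_{\Sn}(1+\varphi_j)(-\LL_{\lambda_j}\varphi_j)\,d\sigma\leq C.
$$
By Lemma~\ref{spectrum}, $\limsup_j\sum_{i\geq k}\|\varphi_{j,i}\|_{L^2}^2\leq C/k^2$ for every $k\geq1$. Hence $\{\varphi_j\}$ is precompact in $L^2(\Sn)$, which proves Claim~1.

\medskip
We may also assume that the graphs of the $\varphi_j$ converge in the Hausdorff metric to a compact set $Z\subset\Sn\times[-1,1]$. Let $\varphi^+(u)$ and $\varphi^-(u)$ be the largest and the smallest $s$ with $(u,s)\in Z$. Then $\varphi^+$ is upper semicontinuous, $\varphi^-$ is lower semicontinuous, and $\varphi^-\leq\varphi\leq\varphi^+$ almost everywhere.

\medskip
{\bf Claim 2.} $\varphi^-=\varphi=\varphi^+$ almost everywhere.

Fix $u_0\in\Sn$ and $0<r<\frac14$. Put $L=r^{-2}$ and $U(r)=\{p\in\Sn:\|p-u_0\|\leq r\}$. Let $\Sigma_j$ be the compact set of points at which $\varphi_j+L\langle p,\cdot\rangle$ attains its maximum for some $p\in U(r)$.

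Let $u\in\Sigma_j$, with a corresponding $p$, and let $j$ be large in terms of $r$. We first show that
\begin{equation}\label{Hess}
\|\nabla^2\varphi_j(u)\|\leq CL.
\end{equation}
By \eqref{Rcomp} and \eqref{Rbound}, $R_{\varphi_j}(u,\cdot)\leq CL$. The left side of \eqref{factor} is the reciprocal of the radial function of $(K-\lambda x)^*$. Hence the body $Q_u$ associated with $K_j$ satisfies
\begin{equation}\label{incl}
Q_u\supset(1+CL\eta_j)^{-1}(B^n+\lambda_ju),\qquad V(Q_u)=\kappa_n\big(1-\tfrac12\eta_j\gamma_j\big).
\end{equation}
It follows that the symmetric difference of $Q_u$ and $B^n+\lambda_ju$ has volume at most $CL\eta_j$, and, by convexity, that $Q_u\subset CB^n$. Now \eqref{II} gives $\|{\rm II}-{\rm Id}\|\leq CL\eta_j$. The inverse of ${\rm II}$ is ${\rm Id}+\eta_j(\nabla^2\varphi_j+\varphi_j{\rm Id})$ at $u$, and \eqref{Hess} follows.

Comparing the values of $\varphi_j+L\langle p,\cdot\rangle$ at $u$ and at $p$, we get $L(1-\langle p,u\rangle)\leq2$, that is, $\|p-u\|\leq2r$. So $\Sigma_j\subset U(3r)$. The gradient of this function vanishes at $u$, and therefore $\|\nabla\varphi_j(u)\|\leq L/2$ and
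$$
p=\sqrt{1-L^{-2}\|\nabla\varphi_j(u)\|^2}\;u-L^{-1}\nabla\varphi_j(u).
$$
The right side defines a smooth map near $\Sigma_j$. By \eqref{Hess}, its derivative is bounded by $C$ on $\Sigma_j$, and the image of $\Sigma_j$ covers $U(r)$. The area formula gives $\sigma(\Sigma_j)\geq cr^{n-1}$. Consequently, the set $\Sigma$ of points lying in infinitely many $\Sigma_j$ satisfies $\sigma(\Sigma)\geq cr^{n-1}$.

Let $u\in\Sigma$ be such that $\varphi_j(u)\to\varphi(u)$, and choose $v_j\to u$ with $\varphi_j(v_j)\to\varphi^+(u)$. For infinitely many $j$ we have $\varphi_j(u)\geq\varphi_j(v_j)-L\|u-v_j\|$, and hence $\varphi(u)=\varphi^+(u)$. Thus the set $\{\varphi=\varphi^+\}$ has positive lower density at every $u_0\in\Sn$. By Lebesgue's density theorem, its complement is a null set.

For $\varphi^-$ we use the minimum points of $\varphi_j-L\langle p,\cdot\rangle$. The inclusion in \eqref{incl} becomes $Q_u\subset(1-CL\eta_j)^{-1}(B^n+\lambda_ju)$, which again yields \eqref{Hess}, and the rest is the same. This proves Claim~2.

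\medskip
The operator $\mathcal G=(1-\Delta)^{-1}$ on $\Sn$ has a positive integrable kernel. Let $g$ be a smooth function with $g>(2n+1)\varphi^+-\gamma$, and let $\chi=\mathcal Gg$. For large $j$,
$$
\Delta\chi=\chi-g\leq\chi-(2n+1)\varphi_j+\gamma\qquad\text{on }\Sn.
$$
At a maximum point of $\varphi_j-\chi$, \eqref{visc} and Lemma~\ref{spectrum} give $\Delta\chi+2n\varphi_j\geq\gamma-o(1)$. Combining the two inequalities, we obtain $\max(\varphi_j-\chi)\leq o(1)$, and hence $\varphi^+\leq\mathcal Gg$. By upper semicontinuity, we may let $g$ decrease to $(2n+1)\varphi^+-\gamma$. Arguing in the same way from below, and using Claim~2, we get
$$
\varphi^+\leq\mathcal G\big((2n+1)\varphi-\gamma\big)\leq\varphi^-\qquad\text{everywhere on }\Sn.
$$
Therefore $\varphi^+=\varphi^-$, which means that $\varphi_j$ converges uniformly. The limit satisfies $\Delta\varphi+2n\varphi=\gamma$, so it is the sum of a constant and a harmonic of degree two.
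\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that no $\varepsilon>0$ has the required property. By Lemma~\ref{reduction} and Proposition~\ref{limit}, there are $\lambda_j$-solutions $K_j\to B^n$, none of which is an ellipsoid. The numbers
$$
\delta_j=\inf_{A\in{\rm GL}(n)}\ \max_{\Sn}|h_{AK_j}-1|
$$
are then positive and tend to zero. Replacing $K_j$ by a linear image, we may assume that $h_{K_j}=1+\eta_j\varphi_j$ with $\eta_j=2\delta_j$ and $|\varphi_j|\leq1$.

By Proposition~\ref{linear}, along a subsequence $\varphi_j(u)\to\langle Au,u\rangle$ uniformly for some symmetric matrix $A$. Put $A_j={\rm Id}-\eta_jA$. Uniformly in $u\in\Sn$,
$$
h_{A_jK_j}(u)=\|A_ju\|\Big(1+\eta_j\varphi_j\Big(\frac{A_ju}{\|A_ju\|}\Big)\Big)=1+o(\eta_j).
$$
This gives $\delta_j=o(\delta_j)$, which is a contradiction.
\end{proof}

\end{document}
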